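\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\N{{\mathbb{N}}}
\def\R{{\mathbb{R}}}

\title[Short-time estimates by time delays]{Short-time estimates for a real moment problem by means of time delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Buffe and Duca on the small-time cost of a moment problem for real exponentials $e^{\mu_k t}$, whose exponents obey a two-term Weyl law and a weak gap condition. The biorthogonal family is written down directly: starting from the indicator function of an interval, each unwanted moment is cancelled by subtracting a multiple of a delayed copy. The proof uses no complex analysis, no Lebeau--Robbiano iteration and no earlier result on biorthogonal families. It also removes the restriction $a<5/8$ on the Weyl exponent, which may be any $a<1$.
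\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\subsection{Moment problems}

Steering a parabolic equation to rest with a scalar control amounts to prescribing the integrals of the control against a family of real exponentials. Given $T>0$, exponents $\mu=(\mu_k)_{k\in\N^*}$ and real data $x=(x_k)_{k\in\N^*}$, one looks for $u\in L^2(0,T)=L^2(0,T;\R)$ such that
\begin{equation}\label{mom}
\int_0^T e^{\mu_k t}u(t)\,dt=x_k,\qquad \forall k\in\N^*.
\end{equation}
The question studied here is how large $u$ has to be when $T$ is small.

Write $\mathcal N_\mu(\Gamma)=\#\{k\in\N^*,\ \mu_k\leq\Gamma\}$, and fix two numbers $a,b$ with
\begin{equation}\label{AB}
0<b<a<1,\qquad b<\tfrac12 .
\end{equation}
We make three assumptions on the exponents, all taken from \cite{BD}.
\begin{enumerate}
\item They are ordered and normalized:
\begin{equation}\label{Order}
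1\leq\mu_1<\mu_2<\cdots .
\end{equation}
\item They obey a two-term Weyl law: for some $c_{W,1},c_{W,2}>0$,
\begin{equation}\label{Weyl}
|\mathcal N_\mu(\Gamma)-c_{W,1}\Gamma^a|\leq c_{W,2}\Gamma^b,\qquad \forall\,\Gamma\geq\mu_1 .
\end{equation}
\item They are weakly separated: for some $c_w>0$,
\begin{equation}\label{Gap}
\mu_{k+1}-\mu_k\geq\exp\big(-c_w\mu_k^{1/2}\big),\qquad\forall k\in\N^* .
\end{equation}
\end{enumerate}
The data are measured through $zx=(z_kx_k)_{k\in\N^*}$, where the weight $z$ satisfies, for some $C_z>0$ and $\delta\in(0,1)$,
\begin{equation}\label{Weight}
|z_k|\geq\exp\big(-C_z\mu_k^{1-\delta}\big),\qquad\forall k\in\N^* .
\end{equation}
Finally, we choose any $\theta$ such that
\begin{equation}\label{Theta}
a<\theta<1,\qquad \theta\geq\max\big(b+\tfrac12,\,1-\delta\big),
\qquad\text{and set}\quad \alpha=\frac{\theta}{1-\theta}.
\end{equation}

\subsubsection{The cost of the moment problem}
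We shall prove the following statement.

\begin{Theorem}\label{Main}
Assume \eqref{AB}--\eqref{Theta}. There is a constant $C>0$, depending only on $a,b,\theta,\mu_1,c_{W,1},c_{W,2},c_w,C_z$, with the following property. For every $T\in(0,1)$ and every real sequence $x$ with $zx\in\ell^\infty$, problem \eqref{mom} has a solution $u\in L^2(0,T)$ such that
\[
\|u\|_{L^2(0,T)}\leq C\exp\Big(\frac{C}{T^{\alpha}}\Big)\|zx\|_{\ell^\infty}.
\]
\end{Theorem}

One particular choice of $\theta$ gives the main theorem of Buffe and Duca.

\begin{Corollary}[{\cite[Theorem 1.1]{BD}}]\label{BDTheorem}
Let $\frac12\leq a<\frac58$ and $0<b<\frac12$. Assume \eqref{Order}--\eqref{Weight}, and set
\[
\varepsilon=\tfrac14\min(5-8a,\,1-2b),\qquad
\alpha_{\varepsilon,\delta}=\max\Big(\frac{1-\varepsilon}{\varepsilon},\frac{1-\delta}{\delta}\Big).
\]
There is $C>0$ such that, for every $T\in(0,1)$ and every real sequence $x$ with $zx\in\ell^2$, problem \eqref{mom} has a solution $u\in L^2(0,T)$ with
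\[
\|u\|_{L^2(0,T)}\leq C\exp\Big(\frac{C}{T^{\alpha_{\varepsilon,\delta}}}\Big)\|zx\|_{\ell^2}.
\]
\end{Corollary}

Both results are proved in Section \ref{ProofSection}.

\begin{Remark}
Theorem \ref{Main} goes beyond Corollary \ref{BDTheorem} in the following respects.
\begin{enumerate}
\item It covers the range $\frac58\leq a<1$, which is left open in \cite[Remark 1.2]{BD}. The range $a<\frac12$, treated separately in \cite[Appendix A]{BD}, needs no additional argument.
\item It gives a smaller power of $1/T$ whenever $\delta>\varepsilon$. For instance, if $a=\frac12$, $b=\frac14$ and $\delta\geq\frac14$, then $\theta=\frac34$ is admissible and $\alpha=3$, whereas $\alpha_{\varepsilon,\delta}=7$.
\item The assumption $z\in\ell^2$ made in \cite{BD} is not needed, and $zx$ only has to be bounded.
\end{enumerate}
\end{Remark}

\subsubsection{Null-controllability with a scalar control}
Let $(\phi_k)_{k\in\N^*}$ be an orthonormal basis of a real Hilbert space $\mathcal H$, and let $\mathcal A$ be the self-adjoint operator with $\mathcal A\phi_k=\mu_k\phi_k$. Given $\mathcal B\in\mathcal H$, consider
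\begin{equation}\label{lin}
\begin{cases}
\xi'(t)+\mathcal A\xi(t)+\mathcal Bv(t)=0, & t\in(0,T),\\
\xi(0)=\xi_0\in\mathcal H .
\end{cases}
\end{equation}
The next result extends \cite[Theorem 1.3]{BD} in the same way.

\begin{Theorem}\label{Control}
Assume \eqref{AB}--\eqref{Theta} with $z_k=\langle\mathcal B,\phi_k\rangle_{\mathcal H}$, and let $C$ be the constant of Theorem \ref{Main}. For every $T\in(0,1)$ and $\xi_0\in\mathcal H$, there is $v\in L^2(0,T)$ for which the mild solution of \eqref{lin} vanishes at time $T$ and
\[
\|v\|_{L^2(0,T)}\leq C\exp\Big(\frac{C}{T^{\alpha}}\Big)\|\xi_0\|_{\mathcal H}.
\]
\end{Theorem}

\subsubsection{Literature overview}
Fattorini and Russell \cite{FR1,FR2} reduced the control of parabolic equations to \eqref{mom}, and solved it by summing a series of functions biorthogonal to the exponentials. The usual way to obtain such functions on a short interval is to form a canonical product vanishing at the exponents, correct its growth with a multiplier, and apply the Paley--Wiener theorem; see for instance \cite{LK,SAI}. Sequences without a uniform gap are treated in \cite{AKBGT} through the condensation index, and in \cite{BBM,GBO} when the exponents form clusters of bounded size.

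\medskip

Buffe and Duca \cite{BD} allow clusters of unbounded size. They replace the exponents above a cut-off by a quadratic sequence, prove a block gap condition for the modified sequence, and apply the estimates of Gonz\'alez-Burgos and Ouaili \cite{GBO} while tracking the dependence on the cut-off. They then remove the cut-off by the Lebeau--Robbiano method \cite{LR}, in the form given by Miller \cite{Miller}.

\medskip

The elementary argument closest to ours is that of Marbach \cite[Section 1.3]{Marbach}. For $\mu_j=j^2$, he estimates the cost of finitely many moments by inverting a Vandermonde matrix built on equally spaced times. A Lebeau--Robbiano iteration then handles the full problem. The product estimated there is a finite analogue, with equal delays, of the one below. Cancelling a mode by adding a delayed copy of the input, and composing such operations to cancel several modes, is the principle of posicast control and input shaping \cite{Smith,SS}. Infinite convolutions with summable widths are a classical way of keeping a support compact \cite[Section 1.3]{Hormander}.

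\medskip

Here we combine these last two ideas. The operation
\[
f\longmapsto f-e^{-\tau_j\mu_j}f(\cdot-\tau_j)
\]
cancels the $j$-th moment of $f$, and moments that were already zero stay zero. We give each mode its own delay $\tau_j$, proportional to $T\mu_j^{-\theta}$. The delays are then summable, and so are the amplitudes $e^{-\tau_j\mu_j}$. All the operations with $j\neq k$ can therefore be performed inside $(0,T)$, with no multiplier and no cut-off. A concavity inequality bounds the surviving $k$-th moment from below. We are not aware of an earlier use of this construction for \eqref{mom}. None of the works cited above is needed in the proofs.

\section{Solvability of the moment problem}

\subsection{A biorthogonal family built from delays}
If the $\mu_j$ are distinct positive numbers with $\sum_j\mu_j^{-1}<\infty$, the products
\[
P_k=\prod_{j\neq k}\Big|1-\frac{\mu_k}{\mu_j}\Big|,\qquad k\in\N^*,
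\]
converge and are positive. The following proposition requires neither a Weyl law nor a gap.

\begin{Proposition}\label{Biortho}
Let $\theta\in(0,1)$ and $\alpha=\theta/(1-\theta)$. Let $(\mu_j)_{j\in\N^*}$ be distinct positive numbers with $S:=\sum_j\mu_j^{-\theta}<\infty$. For every $T>0$ there is a family $(\sigma_k)_{k\in\N^*}\subset L^2(0,T)$ such that, for all $j,k\in\N^*$,
\[
\int_0^Te^{\mu_jt}\sigma_k(t)\,dt=\delta_{j,k},\qquad
\|\sigma_k\|_{L^2(0,T)}\leq\frac{2}{P_k\sqrt T}\exp\Big(\frac{M}{T^\alpha}-\frac{\mu_kT}{4}\Big).
\]
Here $M=c_\alpha S(2S)^\alpha$, where $c_\alpha$ depends only on $\alpha$.
\end{Proposition}

\begin{proof}
\textbf{Step 1: the delays.} Set
\[
\tau_j=\frac{T}{2S}\,\mu_j^{-\theta},\qquad q_j=e^{-\tau_j\mu_j}\in(0,1),
\]
so that $\sum_j\tau_j=T/2$. The continuous function $y\mapsto y^\alpha\log\frac{1+e^{-y}}{1-e^{-y}}$ tends to $0$ at both ends of $(0,\infty)$, so it is bounded by some $c_\alpha$. Since $(\tau_j\mu_j)^{-\alpha}=(2S/T)^\alpha\mu_j^{-\theta}$, we get
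\begin{equation}\label{Cost}
\prod_{j}\frac{1+q_j}{1-q_j}\leq\exp\Big(c_\alpha\sum_j(\tau_j\mu_j)^{-\alpha}\Big)=\exp\Big(\frac{M}{T^\alpha}\Big).
\end{equation}
In particular, $\sum_jq_j<\infty$.

\medskip
\noindent\textbf{Step 2: cancelling all moments but one.} Fix $k$. Let $f_0$ be the indicator function of $(T/4,T/2)$, and define recursively, for $t\in\R$,
\[
f_j(t)=f_{j-1}(t)-q_jf_{j-1}(t-\tau_j)\quad\text{if }j\neq k,\qquad f_k=f_{k-1}.
\]
Each $f_j$ is supported in $[0,T/2+\tau_1+\dots+\tau_j]\subset[0,T]$. Translations preserve the norm of $L^2(\R)$, so
\[
\|f_j\|\leq(1+q_j)\|f_{j-1}\|,\qquad \|f_j-f_{j-1}\|\leq q_j\|f_{j-1}\|.
\]
As $\sum_j q_j<\infty$, the sequence $(f_j)$ is bounded and converges in $L^2(0,T)$. Its limit $g_k$ satisfies
\begin{equation}\label{Upper}
\|g_k\|_{L^2(0,T)}\leq\frac{\sqrt T}{2}\prod_j(1+q_j).
\end{equation}
For $\lambda\geq0$, write $\widehat f(\lambda)=\int_0^Te^{\lambda t}f(t)\,dt$. Passing from $f_{j-1}$ to $f_j$, with $j\neq k$, multiplies this moment by
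\[
m_j(\lambda)=1-q_je^{\tau_j\lambda}=1-e^{\tau_j(\lambda-\mu_j)}.
\]
The map $f\mapsto\widehat f(\lambda)$ is continuous on $L^2(0,T)$, hence
\[
\widehat{g_k}(\lambda)=\widehat{f_0}(\lambda)\prod_{j\neq k}m_j(\lambda).
\]
Since $m_j(\mu_j)=0$, we have $\widehat{g_k}(\mu_j)=0$ for every $j\neq k$.

\medskip
\noindent\textbf{Step 3: the surviving moment.} The function $m_j$ is concave, and it agrees with the affine function $(1-q_j)(1-\lambda/\mu_j)$ at $\lambda=0$ and at $\lambda=\mu_j$. It therefore lies above this affine function on $[0,\mu_j]$, where the latter is nonnegative, and below it on $[\mu_j,\infty)$, where the latter is nonpositive. Thus
\[
|m_j(\lambda)|\geq(1-q_j)\Big|1-\frac{\lambda}{\mu_j}\Big|,\qquad\forall\lambda\geq0 .
\]
Taking $\lambda=\mu_k$ and using $\widehat{f_0}(\mu_k)\geq\frac T4e^{\mu_kT/4}$, we obtain
\begin{equation}\label{Lower}
|\widehat{g_k}(\mu_k)|\geq\frac T4\,e^{\mu_kT/4}\,P_k\prod_j(1-q_j)>0 .
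\end{equation}
Set $\sigma_k=g_k/\widehat{g_k}(\mu_k)$. The family is biorthogonal by Step 2, and the bound follows from \eqref{Upper}, \eqref{Lower} and \eqref{Cost}.
\end{proof}

\subsection{An estimate for the spectral sequence}
The Weyl law and the gap condition enter only through the next lemma.

\begin{Lemma}\label{Product}
Assume \eqref{AB}--\eqref{Gap}, and let $\theta\in(a,1)$ satisfy $\theta\geq b+\frac12$. There is $C>0$, depending only on $a,b,\theta,\mu_1,c_{W,1},c_{W,2},c_w$, such that
\[
S=\sum_j\mu_j^{-\theta}\leq C,\qquad P_k\geq\exp\big(-C\mu_k^\theta\big),\quad\forall k\in\N^* .
\]
\end{Lemma}

\begin{proof}
The value of $C$ may change from line to line. After increasing $c_{W,2}$ so that $c_{W,2}\geq c_{W,1}\mu_1^{a-b}$, the law \eqref{Weyl} holds for all $\Gamma\geq0$. It gives $\mathcal N_\mu(\Gamma)\leq C\Gamma^a$ for $\Gamma\geq1$. Hence $j\leq C\mu_j^a$, and $S\leq C\sum_jj^{-\theta/a}\leq C$ because $\theta>a$. Since $(\mu_k+1)^a-(\mu_k-1)^a\leq2^a$, it also gives
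\begin{equation}\label{Local}
\#\{j,\ |\mu_j-\mu_k|<1\}\leq\mathcal N_\mu(\mu_k+1)-\mathcal N_\mu(\mu_k-1)\leq C\mu_k^b .
\end{equation}
Now split the sum defining $-\log P_k$ at $\mu_j=2\mu_k$, and discard the nonpositive terms of the form $-\log|\mu_j-\mu_k|$:
\[
-\log P_k\leq\sum_{\mu_j>2\mu_k}-\log\Big(1-\frac{\mu_k}{\mu_j}\Big)
+\sum_{\mu_j\leq2\mu_k}\log\mu_j
+\sum_{0<|\mu_j-\mu_k|<1}\log\frac1{|\mu_j-\mu_k|}.
\]
The first sum is at most $2S\mu_k^\theta$, because $-\log(1-r)\leq2r\leq2r^\theta$ for $0<r<\frac12$. The second is at most $C\mu_k^a\log(2\mu_k)\leq C\mu_k^\theta$. In the third, every term is at most $c_w\mu_k^{1/2}$, by \eqref{Gap} applied to the neighbours of $\mu_k$. By \eqref{Local}, this sum is at most $C\mu_k^{b+1/2}\leq C\mu_k^\theta$.
\end{proof}

\section{Proof of the main results}\label{ProofSection}

\subsection{Proof of Theorem \ref{Main}}
Let $(\sigma_k)$ be the family of Proposition \ref{Biortho}. By Lemma \ref{Product}, \eqref{Weight} and $\theta\geq1-\delta$, there is $C_1>0$, independent of $k$ and $T$, such that
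\[
\frac{\|\sigma_k\|_{L^2(0,T)}}{|z_k|}\leq\frac2{\sqrt T}\exp\Big(\frac M{T^\alpha}+C_1\mu_k^\theta-\frac{\mu_kT}4\Big).
\]
Writing $\mu_k=sT^{-1/(1-\theta)}$ shows that
\[
(C_1+1)\mu_k^\theta-\frac{\mu_kT}4\leq\frac{C_2}{T^\alpha},\qquad
C_2:=\sup_{s\geq0}\Big((C_1+1)s^\theta-\frac s4\Big)<\infty .
\]
As $\sum_ke^{-\mu_k^\theta}\leq S$, it follows that
\[
\sum_k|x_k|\,\|\sigma_k\|_{L^2(0,T)}\leq\frac{2S}{\sqrt T}\exp\Big(\frac{M+C_2}{T^\alpha}\Big)\|zx\|_{\ell^\infty}.
\]
The series $u=\sum_kx_k\sigma_k$ therefore converges in $L^2(0,T)$, and $u$ solves \eqref{mom} by biorthogonality. Finally, $\alpha>1$ and $T<1$ give $T^{-1/2}\leq\exp(T^{-\alpha})$, which yields the stated bound. \qed

\subsection{Proof of Corollary \ref{BDTheorem}}
Take $\theta=\max(1-\varepsilon,1-\delta)<1$, so that $\alpha=\alpha_{\varepsilon,\delta}$. The definition of $\varepsilon$ gives
\[
1-\varepsilon\geq2a-\tfrac14>a,\qquad 1-\varepsilon\geq\tfrac34+\tfrac b2>b+\tfrac12 .
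\]
Hence \eqref{Theta} holds. Theorem \ref{Main} applies, and $\|zx\|_{\ell^\infty}\leq\|zx\|_{\ell^2}$. \qed

\subsection{Proof of Theorem \ref{Control}}
By Duhamel's formula,
\[
\langle\xi(T),\phi_k\rangle_{\mathcal H}=e^{-\mu_kT}\Big(\langle\xi_0,\phi_k\rangle_{\mathcal H}-z_k\int_0^Te^{\mu_kt}v(t)\,dt\Big),\qquad k\in\N^* .
\]
Let $v$ be the solution given by Theorem \ref{Main} for $x_k=\langle\xi_0,\phi_k\rangle_{\mathcal H}/z_k$. Then $\xi(T)=0$, and the estimate follows from $\|zx\|_{\ell^\infty}\leq\|\xi_0\|_{\mathcal H}$. \qed

\end{document}
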